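\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tors}{Tors}
\newcommand{\defi}{\mathfrak D}
\newcommand{\ee}{\mathfrak e}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
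\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An exact formula for the Smith--Thom deficiency]
{An exact formula for the Smith--Thom deficiency of Hilbert squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Smith--Thom deficiency of the Hilbert square of an arbitrary nonsingular real projective variety, with no assumption on maximality or on torsion. The formula strengthens the lower bound of Kharlamov and R\u asdeaconu and extends it to all varieties, with a torsion correction that an Artin--Mumford threefold shows to be necessary. We also prove that Betti numbers do not determine the deficiency, and we bound it from below by Hodge numbers. As applications, we find its value for all real abelian varieties and decide which products without $2$-torsion have maximal Hilbert square.
\end{abstract}

\maketitle

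\section{Introduction}

For a real algebraic variety $X$, Smith theory bounds the total $\FF_2$-Betti number of $X(\RR)$ by that of $X(\CC)$. The gap
$$
\defi(X)=\beta_*(X(\CC))-\beta_*(X(\RR))\ge 0
$$
is the \emph{Smith--Thom deficiency} of $X$, and $X$ is \emph{maximal} when it vanishes.

Symmetric powers preserve maximality \cite{franz}. Kharlamov and R\u asdeaconu discovered that the Hilbert square $X^{[2]}$ does not, already for surfaces \cite{KR1}; see \cite{fu,bfgk} for related results on Hilbert schemes. They went on to compute $\defi(X^{[2]})$ for maximal complete intersections \cite{KR2}, and for Kalinin effective, Galois maximal varieties without odd cohomology \cite{KR3}. Their most general estimate concerns a maximal nonsingular projective variety $X$ of dimension $n\ge2$ with $\Tors_2H_*(X(\CC);\ZZ)=0$. Put
$$
\beta_k=\beta_k(X(\CC)),\qquad B_k=\sum_{i\le k}\beta_i,\qquad R_k=\sum_{i\le k}\beta_i(X(\RR)).
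$$
By Poincar\'e duality, both cases of \cite[Theorem 1.1]{KR4} can be written as
\begin{equation}\label{KR}
\defi(X^{[2]})\ \ge\ 4\sum_{j=0}^{\half n-1}(R_j-B_{2j+1})
=2\sum_{k=0}^{n-1}\bigl(R_{\half k}-B_k\bigr)-\beta_\od .
\end{equation}
The proof expresses the deficiency through the ranks of certain Mayer--Vietoris maps and bounds these ranks from below.

In this paper we replace \eqref{KR} by an equality and remove both hypotheses. The formula involves three invariants of $X$. Let $G=\operatorname{Gal}(\CC/\RR)$, write $H^*(BG)=\FF_2[\omega]$, and set $V=H^*(X(\RR))$ and $V_p=H^{\le p}(X(\RR))$. Consider the restriction
$$
\rho\colon H^*_G(X(\CC))\longrightarrow H^*_G(X(\RR))=V[\omega].
$$
The first invariant is $t=\dim\Ker\rho$. It vanishes exactly when $X$ is maximal.

Next, let $K_k\subset V$ be obtained from $\rho(H^k_G(X(\CC)))$ by setting $\omega=1$; this is Kalinin's filtration \cite{kalinin}. Put $W_k=\Sq^{-1}(K_k)$, where $\Sq$ is the total Steenrod square. The second invariant records the relative position of $W_\bullet$ and $V_\bullet$:
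$$
e^{p,q}=\dim\frac{W_{p+q}\cap V_p}{W_{p+q-1}\cap V_p+W_{p+q}\cap V_{p-1}},\qquad p,q\in\ZZ .
$$
Kalinin's effective spaces are those with $e^{p,q}=0$ for $p\neq q$. Like Hodge numbers, the $e^{p,q}$ satisfy a duality and a K\"unneth formula (Lemma \ref{e}).

The third invariant depends on $X(\CC)$ only. Write $\Sq=\Sq^\ev+\Sq^\od$ and $H^{\le m}=H^{\le m}(X(\CC))$, and put
$$
\tau=\sum_{m\ge0}\tau_m,\qquad
\tau_m=\dim\bigl(\Sq^\ev H^{\le m}+\Sq^\od H^{\le m}\bigr)-B_m .
$$
It vanishes exactly when $\Sq^1=0$ on $H^*(X(\CC))$, so in particular when there is no $2$-torsion. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a nonsingular real projective variety of dimension $n\ge1$. Put $a=\defi(X)$ and $f=\beta_*(X(\RR))$. Then
\begin{equation}\label{formula}
\defi(X^{[2]})=\frac a2(\beta_*+f+2n-1)-t+\sum_{p,q}|p-q|\,e^{p,q}-\beta_\od-2\tau .
\end{equation}
In particular, if $X$ is maximal, then
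\begin{equation}\label{formula-max}
\defi(X^{[2]})=2\sum_{p,q}\left\lfloor\frac{|p-q|}2\right\rfloor e^{p,q}-2\tau .
\end{equation}
\end{thm}

The proof starts from the decomposition of $X^{[2]}(\RR)$ used in \cite{KR1,KR2,KR4} and from Totaro's description of $H^*(X^{[2]})$ \cite{totaro}. It determines every Betti number of $X^{[2]}(\RR)$ (Proposition \ref{real}). In terms of Betti numbers, the formula yields two improvements of \eqref{KR}.

\begin{thm}\label{betti}
Keep the notation of Theorem \ref{main}.
\begin{itemize}
\item[1)] For every $X$,
\begin{equation}\label{bound}
\defi(X^{[2]})\ge\frac a2(\beta_*+f-2)+2\sum_{k=0}^{n-1}\left|R_{\half k}-B_k+\frac a2\right|-\beta_\od-2\tau .
\end{equation}
Equality holds if $H^k(X(\CC))$ is spanned by classes of algebraic cycles defined over $\RR$ for all $k<n$. In particular, it holds for every complete intersection, maximal or not.
\item[2)] Let $X$ be maximal and without $2$-torsion. Put $r_j=R_j-B_{2j+1}$, $\Lambda_{-2}=\Lambda_{-1}=0$, and
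$$
\Lambda_j=\max\bigl\{\Lambda_{j-1},\ \Lambda_{j-1}+r_j,\ \Lambda_{j-2}+r_j+\tfrac12\beta_{2j+1}\bigr\}.
$$
Then $\defi(X^{[2]})\ge4\Lambda_{n-1}$, with equality for surfaces. For $n\ge2$, this bound exceeds \eqref{KR} by at least $2\beta_1$. It is positive unless
\begin{equation}\label{balance}
\beta_j(X(\RR))=\beta_{2j}+\tfrac12(\beta_{2j-1}+\beta_{2j+1})\quad\text{for all }j.
\end{equation}
\end{itemize}
\end{thm}

When $\beta_\od=0$, the necessity of \eqref{balance} for the maximality of $X^{[2]}$ is \cite[Theorem 1.7]{KR2}. One might hope that \eqref{KR} holds unchanged in the presence of torsion, or that it can be sharpened to an exact formula in Betti numbers. Neither is true.

\begin{thm}\label{limits}
\begin{itemize}
\item[1)] There is a maximal real Artin--Mumford threefold whose Hilbert square is maximal, although the right-hand side of \eqref{KR} equals $4$. It has $\tau=2$ and attains equality in \eqref{bound}.
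\item[2)] For every $n\ge3$ there are maximal $n$-dimensional varieties $X_1,X_2$ with torsion-free homology, whose complex loci have the same Betti numbers and whose real loci have the same Betti numbers, such that $\defi(X_1^{[2]})\ne\defi(X_2^{[2]})$.
\end{itemize}
\end{thm}

There is also a lower bound that involves neither the real structure nor the torsion.

\begin{thm}\label{hodge}
Every nonsingular real projective variety $X$ satisfies
$$
\defi(X^{[2]})\ge\sum_{p\ne q,\ p+q\ \mathrm{even}}h^{p,q}(X).
$$
\end{thm}

We give two applications. The first replaces the estimates of \cite[Theorem 1.2]{KR4} by exact values.

\begin{thm}\label{abelian}
Let $X$ be a real abelian variety of dimension $n$ whose real locus has $2^m$ components. Then
$$
\defi(X^{[2]})=2^{n-m}m\binom{2m}m-2^{2n-1}+\frac12\bigl(4^n-2^{n+m}\bigr)\bigl(4^n+2^{n+m}+2n-2\bigr).
$$
For maximal $X$, this equals $n\binom{2n}n-2^{2n-1}\sim4^n\sqrt{n/\pi}$.
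\end{thm}

The second contains \cite[Theorem 1.3]{KR4}.

\begin{thm}\label{products}
Let $X$ and $Y$ be nonsingular real projective varieties of positive dimension without $2$-torsion. Then $(X\times Y)^{[2]}$ is maximal if and only if $X$, $Y$, $X^{[2]}$ and $Y^{[2]}$ are maximal and at least one of $X$, $Y$ has $\beta_\od=0$.
\end{thm}

Section \ref{smith} contains the equivariant cohomology we need and the properties of the numbers $e^{p,q}$. In Section \ref{topology} we compute the Betti numbers of the real and complex loci of $X^{[2]}$. Theorems \ref{main}, \ref{betti} and \ref{hodge} are proved in Section \ref{deficiency}, and the remaining ones in Section \ref{applications}.

\begin{rmk}
Theorem \ref{main} and its proof also apply to compact connected complex manifolds with an antiholomorphic involution. We do not claim that the bounds of Theorem \ref{betti} are attained for every possible set of Betti numbers. In particular, for $n\ge3$ we do not know whether \eqref{balance} is sufficient for the maximality of $X^{[2]}$ when $X$ is maximal and without $2$-torsion.
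\end{rmk}

\subsection*{Notation and conventions}
\begin{itemize}
\item[1)] Varieties are nonsingular, projective and geometrically connected. We write $X$ for $X(\CC)$, $c$ for complex conjugation, and $F$ for $X(\RR)$, which may be empty. An abelian variety has a real origin.
\item[2)] Coefficients are in $\FF_2$ unless indicated. The Poincar\'e series of a space or graded vector space $Z$ is $P_Z(s)$. The symbols $\beta_*$ and $\beta_\od$ denote the sums of all, respectively all odd, $\beta_k$.
\item[3)] For a class $v$ of degree $r$ and a variable $\omega$ of degree one, $\St_\omega(v)=\sum_i\omega^{r-i}\Sq^iv$.
\end{itemize}

\section{Smith theory and the Kalinin filtration}\label{smith}

\subsection{Equivariant cohomology and maximality}

Let $Y$ be a closed manifold with a smooth involution $c$ and fixed locus $F$. Put $A=H^*(F)[\omega]$, and let $M\subset A$ and $T$ be the image and the kernel of $\rho\colon H^*_G(Y)\to A$. By the localization theorem \cite{AP}, $T$ is the torsion submodule over $\FF_2[\omega]$, and $A/M$ is finite-dimensional. Thus $M$ is free and $H^*_G(Y)\cong M\oplus T$. Setting $\omega=1$ identifies $A^k$ with $H^{\le k}(F)$ and $M^k$ with $K_k$.

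Decompose $T$ into graded cyclic modules, the $i$-th being nonzero precisely in the degrees $k_i,\dots,l_i$. Let $\res\colon H^*_G(Y)\to H^*(Y)$ be the forgetful map. The next lemma is a standard form of Smith theory.

\begin{lem}\label{gysin}
We have
\begin{equation}\label{count}
\beta_k(Y)=\dim K_k/K_{k-1}+\#\{i:k_i=k\}+\#\{i:l_i=k\}.
\end{equation}
The number of cyclic summands of $T$ and the codimension of $\im(\res)$ both equal $\frac12\defi(Y)$. The number of one-dimensional summands is the rank of $1+c^*$ on $H^*(Y)$. If $Y$ is maximal, then $T=0$ and $\res$ identifies $K_k/K_{k-1}$ with $H^k(Y)$.
\end{lem}

\begin{proof}
All of this is read off from the exact sequence
\begin{equation}\label{transfer}
H^{k-1}_G(Y)\xrightarrow{\ \omega\ }H^k_G(Y)\xrightarrow{\ \res\ }H^k(Y)\xrightarrow{\ \tr\ }H^k_G(Y)\xrightarrow{\ \omega\ }H^{k+1}_G(Y)
\end{equation}
and the identity $\res\circ\tr=1+c^*$.
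\end{proof}

\subsection{The complement of the fixed locus}

Suppose that $\dim Y=2m$ and that $F$ has pure dimension $m$, with normal bundle $\nu$. Remove an invariant open tubular neighborhood of $F$, and let $\HH_Y$ be the quotient of what remains by $G$. Its boundary is the bundle of lines in $\nu$, and
$$
H^*(\partial\HH_Y)=A/\theta A,\qquad\theta=\sum_iw_i(\nu)\,\omega^{m-i}.
$$
Here $\omega$ is the class of the double covering of $\partial\HH_Y$ by the sphere bundle.

\begin{lem}\label{boundary}
We have $\theta A\subset M$. The restriction $H^*(\HH_Y)\to H^*(\partial\HH_Y)$ has image $M/\theta A$, and its kernel is isomorphic to $T$ as a graded $\FF_2[\omega]$-module. Moreover, $\dim M/\theta A=\dim A/M=\frac m2\beta_*(F)$.
\end{lem}

\begin{proof}
Let $j_*\colon A\to H^{*+m}_G(Y)$ be the Gysin map. The composite $\rho j_*$ is multiplication by $\theta$, which is injective because $\theta$ is monic in $\omega$. The Gysin sequence therefore gives $H^*(\HH_Y)=H^*_G(Y)/j_*A$. Restriction to the boundary is induced by $\rho$, and $\rho$ maps $j_*A$ isomorphically onto $\theta A$. This gives the image and the kernel. By Poincar\'e--Lefschetz duality, the dimension of the image is half of $\beta_*(\partial\HH_Y)=m\beta_*(F)$.
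\end{proof}

We will also apply this lemma to $Y=Z\times Z$ with the exchange of factors, where $Z$ is a closed manifold. Let $(v_i)$ be a homogeneous basis of $H^*(Z)$. By Steenrod's theorem \cite[Chapters VII, VIII]{SE}, $H^*_G(Z\times Z)$ is the direct sum of a free module on the external squares of the $v_i$ and the span of the transfers of $v_i\otimes v_j$, $i<j$, which is killed by $\omega$. The external square of $v$ restricts to $\St_\omega(v)$ on the diagonal. Writing $N_Z$ and $T_Z$ for the modules $M$ and $T$ in this case, we get
\begin{equation}\label{steenrod}
N_Z^k\big|_{\omega=1}=\Sq H^{\le\half k}(Z),\qquad P_{T_Z}(s)=\tfrac12\bigl(P_Z(s)^2-P_Z(s^2)\bigr).
\end{equation}

\subsection{The numbers $e^{p,q}$}

Now let $Y=X$ be a real variety of dimension $n$. Multiplication by $\sqrt{-1}$ identifies $TF$ with $\nu$. We write $\HH_0$ for $\HH_X$. By \eqref{count}, $W_{-1}=0$ and $W_{2n}=V$.

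Two finite filtrations of a vector space admit a common adapted basis. So $V$ has a basis whose vectors carry \emph{types} $(p,q)$, such that $V_j$ is spanned by the vectors with $p\le j$, and $W_k$ by those with $p+q\le k$. Exactly $e^{p,q}$ vectors have type $(p,q)$. Hence
\begin{equation}\label{marginals}
\sum_qe^{p,q}=\beta_p(F),\qquad\text{and}\qquad\sum_{p+q=k}e^{p,q}=\beta_k\quad\text{if $X$ is maximal}.
\end{equation}
Put $\ee_X(z)=\sum e^{p,q}z^{p-q}$. The duality of the filtration in the next lemma is due to Kalinin \cite{kalinin}; see also \cite[Section 2]{KR3}.

\begin{lem}\label{e}
\begin{itemize}
\item[1)] We have $W_k^\perp=W_{2n-1-k}$ for the intersection form on $V$. Consequently $e^{p,q}=e^{n-p,n-q}$.
\item[2)] We have $e^{p,q}(X\times X')=\sum_{i,j}e^{i,j}(X)\,e^{p-i,q-j}(X')$. In particular, $\ee_{X\times X'}=\ee_X\ee_{X'}$.
\end{itemize}
\end{lem}

\begin{proof}
1) Let $x\in M^k$ and $y\in M^{2n-1-k}$, where $0\le k\le2n-1$. The class $xy$ extends over $\HH_0$, so it evaluates to zero on $\partial\HH_0$. Integration along the fibers of $\partial\HH_0\to F$ sends $\omega^{n-1+i}$ to the degree $i$ part of $w(F)^{-1}$. Thus $\int_F(xy)|_{\omega=1}\,w(F)^{-1}=0$. Wu's formula gives $\int_F\Sq(v)\,w(F)^{-1}=\int_Fv$, so $W_k$ is orthogonal to $W_{2n-1-k}$.

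On the other hand, Lemma \ref{boundary} gives
$$
\frac{nf}2=\dim A/M=\sum_{k=0}^{2n-1}(R_k-\dim W_k)=\frac{3nf}2-\sum_{k=0}^{2n-1}\dim W_k .
$$
So all the inequalities $\dim W_k+\dim W_{2n-1-k}\le f$ are equalities. Since $V_p^\perp=V_{n-1-p}$, the dual of an adapted basis is adapted, and a vector of type $(p,q)$ has a dual of type $(n-p,n-q)$.

2) Cross products and the Cartan formula show that $W_k(X\times X')$ contains $W'_k=\sum_iW_i(X)\otimes W_{k-i}(X')$. By 1), the average of $k$, weighted by the dimension of the $k$-th graded piece, is $\dim X+\dim X'$ for both filtrations. Hence they coincide, and the product of two adapted bases is adapted.
\end{proof}

If $X$ is maximal, then $x\mapsto\Sq^{-1}(\rho(x)|_{\omega=1})$ is an isomorphism $H^k_G(X)\to W_k$. Under it, multiplication by $\omega$ becomes the inclusion $W_k\subset W_{k+1}$.

For arbitrary $X$, we will use the following theorem of Kahn and Krasnov \cite[Theorem 1.18]{BW}. Let $Z$ be an algebraic cycle of codimension $j$ defined over $\RR$, with Borel--Haefliger class $v\in H^j(F)$. Then the mod $2$ equivariant class of $Z$ restricts to $\St_\omega(v)$. In particular, $v\in W_{2j}$.

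\subsection{The Bockstein homomorphism}

Let $\Pi\colon V\to V$ be the projection onto the odd degrees. The Adem relations $\Sq^1\Sq^i=(i+1)\Sq^{i+1}$ give
\begin{equation}\label{sqst}
\Sq^1\St_\omega(v)=(\deg v)\,\omega\St_\omega(v).
\end{equation}

\begin{lem}\label{bockstein}
Let $X$ be maximal and $\tilde x\in H^k_G(X)$.
\begin{itemize}
\item[1)] If $\tilde x$ corresponds to $y\in W_k$, then $\Sq^1\tilde x$ corresponds to $(\Pi+k)y\in W_{k+1}$.
\item[2)] Suppose that $\res\tilde x$ is the reduction of $x\in H^k(X;\ZZ)$. Then $\Sq^1\tilde x=\omega\tilde z$, where $\res\tilde z$ is the reduction of a class $z\in H^k(X;\ZZ)$ with $2z=x-c^*x$.
\end{itemize}
\end{lem}

\begin{proof}
1) Let $y_p$ be the homogeneous components of $y$. In $V[\omega^{\pm1}]$ we have $\rho(\tilde x)=\sum_p\omega^{k-2p}\St_\omega(y_p)$. By \eqref{sqst}, $\Sq^1$ multiplies the $p$-th term by $(k+p)\omega$.

2) Integral equivariant cohomology is computed by the double complex
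$$
C^*(X;\ZZ)\xrightarrow{1-c^*}C^*(X;\ZZ)\xrightarrow{1+c^*}C^*(X;\ZZ)\longrightarrow\cdots .
$$
Modulo $2$, multiplication by $\omega$ is the shift by one column. Represent $\tilde x$ by the reduction of an integral cochain $(x_k,x_{k-1},\dots)$. After adding a coboundary, we may assume that $x_k$ is a cocycle representing $x$. The total coboundary is then $2(0,z_k,z_{k-1},\dots)$, where $2z_k=(1-c^*)x_k-dx_{k-1}$. So $z_k$ is a cocycle, and we take $z=[z_k]$ and $\tilde z=[(z_k,z_{k-1},\dots)\bmod2]$.
\end{proof}

Thus, for maximal $X$, the idempotent $\frac12(1-c^*)$ preserves the lattice $H^*(X;\ZZ)/\Tors$.

\begin{cor}\label{parity}
Let $X$ be maximal and without $2$-torsion. Then $\sum_{q\ \mathrm{odd}}e^{k-q,q}$ is the multiplicity of the eigenvalue $-1$ of $c^*$ on $H^k(X;\QQ)$. For odd $k$, it equals $\frac12\beta_k$.
\end{cor}

\begin{proof}
Since $\Sq^1=0$ on $H^*(X)$, the operator $\Pi$ preserves each $W_k$. So we can choose an adapted basis in which a vector of type $(p,q)$ has components only in degrees $\equiv p\pmod 2$. If $p+q=k$, then $\Pi+k$ multiplies this vector by $q$. By Lemma \ref{bockstein}, $\Pi+k$ induces on $W_k/W_{k-1}=H^k(X)$ the reduction of the idempotent $\frac12(1-c^*)$. Comparing ranks proves the first claim. The second holds because $c^*$ exchanges $H^{p,q}$ and $H^{q,p}$.
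\end{proof}

\section{Topology of the Hilbert square}\label{topology}

Recall that $X^{[2]}$ is the quotient of $\Bl_\Delta(X\times X)$ by the exchange of factors. Let $i\colon E\to X^{[2]}$ be the inclusion of the branch divisor, which is the bundle of complex lines in $TX$.

\subsection{The real locus}

A real point of $X^{[2]}\setminus E$ is either a pair of conjugate nonreal points or a pair of distinct real points. As shown in \cite[Section 3]{KR2}, this gives a decomposition
$$
X^{[2]}(\RR)=\HH_0\cup_{E(\RR)}\HH,\qquad\HH=\HH_{F\times F}.
$$
Both boundaries are identified with $E(\RR)$, the bundle of real lines in $TF$, and both double coverings restrict to the sphere bundle of $TF$. Unlike \cite{KR2}, we include in $\HH$ the products of distinct components of $F$.

\begin{prop}\label{real}
For every $X$, the Poincar\'e polynomial of $X^{[2]}(\RR)$ is
$$
P_T(s)+\frac{P_F(s)^2-P_F(s^2)}2+\sum_{p,q}e^{p,q}s^p\,\frac{s-s^{\min(p,q)+1}+s^{\max(p,q)}-s^n}{1-s}.
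$$
In particular,
\begin{equation}\label{real-total}
\beta_*(X^{[2]}(\RR))=t+\tfrac12f(f-1)+nf-\sum_{p,q}|p-q|\,e^{p,q}.
\end{equation}
\end{prop}

\begin{proof}
Put $N=N_F$, and consider the Mayer--Vietoris map
$$
\mu\colon H^*(\HH_0)\oplus H^*(\HH)\longrightarrow H^*(E(\RR))=A/\theta A.
$$
Apply Lemma \ref{boundary} to $X$ and to $F\times F$. The cokernel of $\mu$ is $A/(M+N)$, and its kernel is an extension of $(M\cap N)/\theta A$ by $T\oplus T_F$. The required polynomial is therefore
$$
P_T+P_{T_F}+(P_{M\cap N}-P_{\theta A})+s\,(P_A-P_{M+N}).
$$
Setting $\omega=1$ and applying $\Sq^{-1}$ turns $M^k$ into $W_k$ and, by \eqref{steenrod}, $N^k$ into $V_{\half k}$. A basis vector of type $(p,q)$ belongs to the first space for $k\ge p+q$, and to the second for $k\ge2p$. Together with \eqref{marginals}, this gives
$$
P_A=\sum\frac{e^{p,q}s^p}{1-s},\qquad
P_{M+N}=\sum\frac{e^{p,q}s^{p+\min(p,q)}}{1-s},\qquad
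P_{M\cap N}=\sum\frac{e^{p,q}s^{p+\max(p,q)}}{1-s}.
$$
Since $P_{\theta A}=s^nP_A$, the formula follows. At $s=1$, the fraction attached to $(p,q)$ in the statement equals $n-|p-q|$.
\end{proof}

\subsection{The complex locus}\label{complex-locus}

Write $H=H^*(X)$. We first justify what was said about $\tau$ in the introduction. The operator $\Sq^\ev$ is invertible, and $Q=(\Sq^\ev)^{-1}\Sq^\od$ is the sum of $\Sq^1$ and terms of higher degree. Since $\tau_m$ is the rank of $Q\colon H^{\le m}\to H/H^{\le m}$, we get
\begin{equation}\label{tau}
\tau\ge\rank\Sq^1 .
\end{equation}
If $\Sq^1=0$, then $\Sq^\od=\Sq^1\Sq^\ev=0$, and so $\tau=0$.

The open set $U=X^{[2]}\setminus E$ is the interior of $\HH_{X\times X}$. The boundary $\widetilde E$ of this manifold is the bundle of real lines in $TX$, and $h\colon\widetilde E\to E$ is the normal circle bundle of $E$. Let $\zeta\in H^1(\widetilde E)$ and $\varepsilon\in H^2(E)$ be the tautological classes, so that $h^*\varepsilon=\zeta^2$. Then
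$$
H^*(\widetilde E)=H[\zeta]/(\theta_X),\qquad H^*(E)=H[\varepsilon]/(\theta_X),\qquad\theta_X=\sum_jc_j(X)\,\varepsilon^{n-j}.
$$
The Gysin map $h_*$ is induced by $h_*(x+\zeta y)=y$ for $x,y\in H[\varepsilon]$.

Let $J\subset H[\varepsilon]$ be the preimage of $\Ker i_*$. Setting $\varepsilon=1$ identifies $H[\varepsilon]^k$ with the part of $H^{\le k}$ in degrees $\equiv k\pmod2$. The first statement below is a reformulation of \cite[Theorem 2.1]{totaro}.

\begin{prop}\label{complex}
The space $J^k$ is the projection of $\Sq H^{\le\half{(k+1)}}$ to the degrees $\equiv k\pmod2$. Moreover,
\begin{equation}\label{complex-total}
\beta_*(X^{[2]})=\tfrac12\beta_*(\beta_*-1)+n\beta_*-\beta_\od-2\tau .
\end{equation}
\end{prop}

\begin{proof}
In the exact sequence
\begin{equation}\label{loc}
H^{k+1}(X^{[2]})\to H^{k+1}(U)\xrightarrow{\ \partial\ }H^k(E)\xrightarrow{\ i_*\ }H^{k+2}(X^{[2]}),
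\end{equation}
the map $\partial$ is restriction to $\widetilde E$ followed by $h_*$. By Lemma \ref{boundary}, the image of the restriction is $N_X/(\theta_X)$. Hence $J=h_*N_X$, and \eqref{steenrod} gives the first statement.

It follows that $J^{2m-1}\oplus J^{2m}=\Sq^\ev H^{\le m}+\Sq^\od H^{\le m}$. This is a subspace of dimension $B_m+\tau_m$ in $H[\varepsilon]^{2m-1}\oplus H[\varepsilon]^{2m}=H^{\le2m}$. Therefore
$$
\rank i_*=\sum_{m\ge0}(B_{2m}-B_m-\tau_m)=\sum_k\half k\,\beta_k-\tau=\tfrac12(n\beta_*-\beta_\od)-\tau,
$$
where the last step uses Poincar\'e duality. By \eqref{loc},
$$
\beta_*(X^{[2]})=\beta_*(U)-\beta_*(E)+2\rank i_* .
$$
Finally, $\beta_*(E)=n\beta_*$, while $\beta_*(U)=\frac12\beta_*(\beta_*-1)+n\beta_*$ by Lemma \ref{boundary} and \eqref{steenrod}.
\end{proof}

\begin{rmk}\label{sign}
The sign of $\tau$ in \eqref{complex-total} deserves a comment. A nonzero $\Sq^1$ enlarges $\Ker i_*$, and by \eqref{loc} this lowers the Betti numbers of $X^{[2]}$. For an Enriques surface, $\tau=2$ and the total is $146$. The table in \cite[Example 2.4]{totaro} (arXiv version) adds up to $154$, because the correction enters there with the opposite sign. For the same reason, the inequality stated for varieties with $2$-torsion in \cite[Proposition 3.6(3)]{KR4} should be reversed. This does not affect \eqref{KR}.
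\end{rmk}

\section{The Smith--Thom deficiency}\label{deficiency}

\subsection{The exact formula}

\begin{proof}[Proof of Theorem \ref{main}]
Subtracting \eqref{real-total} from \eqref{complex-total} gives \eqref{formula}. If $X$ is maximal, then $a=t=0$, and $\beta_\od=\sum_{p-q\ \mathrm{odd}}e^{p,q}$ by \eqref{marginals}. This gives \eqref{formula-max}.
\end{proof}

For $n\ge2$, the maximality of $X^{[2]}$ implies that of $X$ \cite[Theorem 1.1]{KR2}; see also \cite{fu}. We need a quantitative version. Its proof uses no Betti number count and is thus independent of Remark \ref{sign}.

\begin{prop}\label{nonmax}
If $X$ is not maximal, then $\defi(X^{[2]})\ge af+\frac a2\left(\frac a2-1\right)\ge\beta_*-2$.
\end{prop}

\begin{proof}
Call a class \emph{equivariant} if it lies in the image of $\res$. By Lemma \ref{gysin}, the equivariant classes form a subspace $\mathcal E\subset H$ of dimension $f+\frac a2$, and $\dim\mathcal E^\perp=\frac a2$.

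Let $g$ and $\sigma$ be the maps from $\Bl_\Delta(X\times X)$ to $X^{[2]}$ and to $X\times X$. The map $\sigma_*g^*$ preserves equivariant classes, and
$$
\sigma_*g^*\bigl(g_*\sigma^*(u\otimes v)\bigr)=u\otimes v+v\otimes u.
$$
So its image contains the span $\mathcal A$ of these elements. By Poincar\'e duality, $\mathcal A$ is the space of alternating forms on $H$. By Lemma \ref{gysin}, $\frac12\defi(X^{[2]})$ is at least the codimension of the equivariant classes in $\mathcal A$.

An equivariant class on $X\times X$, acting as a correspondence, maps $\mathcal E$ into $\mathcal E$. As a bilinear form, it therefore vanishes on $\mathcal E\times\mathcal E^\perp$. Put $r=\dim(\mathcal E\cap\mathcal E^\perp)\le\frac a2$. The number of independent conditions so imposed on an alternating form is
$$
\dim(\mathcal E\wedge\mathcal E^\perp)=\Bigl(f+\frac a2\Bigr)\frac a2-\frac{r(r+1)}2\ \ge\ \frac{af}2+\frac a4\Bigl(\frac a2-1\Bigr).
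$$
This proves the first inequality. The second holds because $a\ge2$ is even and $\beta_*=f+a$.
\end{proof}

Since $\beta_*>2$ when $n\ge2$, we obtain a criterion that is valid in the presence of torsion.

\begin{cor}\label{criterion}
Let $n\ge2$. Then $X^{[2]}$ is maximal if and only if $X$ is maximal and $\sum_{p,q}\half{|p-q|}\,e^{p,q}=\tau$. \qed
\end{cor}

\subsection{Bounds in terms of Betti numbers}

\begin{proof}[Proof of Theorem \ref{betti}, part 1)]
For $0\le k\le2n-1$, put
$$
d_k=\dim\frac{W_k+V_{\half k}}{W_k\cap V_{\half k}},\qquad t_k=\#\{i:k_i\le k<l_i\}.
$$
An adapted basis shows that $\sum_kd_k=\sum|p-q|\,e^{p,q}$, and Lemma \ref{gysin} gives $t=\frac a2+\sum_kt_k$.

By Lemma \ref{e}, $d_k=d_{2n-1-k}$. Likewise $t_k=t_{2n-1-k}$. Indeed, $t_k$ is the rank of $\omega\colon T^k\to T^{k+1}$. By Lemma \ref{boundary}, $T$ is the image of $H^*(\HH_0,\partial\HH_0)$ in $H^*(\HH_0)$. On this image the intersection form is nondegenerate, and $\omega$ is self-adjoint. Hence \eqref{formula} becomes
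\begin{equation}\label{halved}
\defi(X^{[2]})=\frac a2(\beta_*+f-2)+2\sum_{k=0}^{n-1}\Bigl(d_k+\frac a2-t_k\Bigr)-\beta_\od-2\tau .
\end{equation}
Put $u_k=B_k-\dim W_k$. By \eqref{count},
$$
u_k=t_k+2\,\#\{i:l_i\le k\},\qquad a-u_k=t_k+2\,\#\{i:k_i>k\}.
$$
So $\frac a2-t_k\ge|\frac a2-u_k|$. Comparing dimensions, we also have $d_k\ge|R_{\half k}-B_k+u_k|$. The triangle inequality now gives \eqref{bound}.

We claim that equality holds under the following condition:
\begin{equation}\label{sharp}
\text{for all $k<n$,\quad $\res$ is onto in degree $k$\quad and\quad $W_k\subset V_{\half k}$.}
\end{equation}
By \eqref{transfer}, the first requirement means that all $l_i\ge n$. So $t_k=u_k$ for $k<n$. The second gives $d_k=R_{\half k}-B_k+u_k$. Thus the nonnegative number $d_k+\frac a2-t_k$ equals $R_{\half k}-B_k+\frac a2$, as claimed.

Finally, suppose that $H^k(X)$ is spanned by real algebraic cycles for $k<n$. Then $\res$ is onto in these degrees. By \eqref{transfer} and induction on $k$, the group $H^k_G(X)$ is spanned by equivariant cycle classes multiplied by powers of $\omega$. The theorem of Kahn and Krasnov then gives \eqref{sharp}. Complete intersections satisfy the hypothesis by the Lefschetz theorem.
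\end{proof}

\begin{lem}\label{lowdim}
Write $[j]=z^j+z^{-j}$. A maximal curve of genus $g$ has $\ee_X=2+g[1]$. A maximal surface without $2$-torsion has
$$
\ee_X=(\beta_*-2\beta_1-2\gamma)+\beta_1[1]+\gamma[2],\qquad\gamma=\beta_0(F)-1-\tfrac12\beta_1 .
$$
\end{lem}

\begin{proof}
Since $W_0$ is spanned by $1$, the only type with $p+q=0$ is $(0,0)$. For curves, the claim now follows from \eqref{marginals} and duality.

For surfaces, an element of $K_1$ has the form $x_0+x_1$, where $x_1$ is the restriction of a class in $H^1(X)$. That class has square zero, so $x_0+x_1$ is fixed by $\Sq$. Hence $W_1\subset V_1$, and Corollary \ref{parity} gives $e^{0,1}=e^{1,0}=\frac12\beta_1$. Duality determines the types with $p+q\ge3$, and none of them has $p=0$. So $e^{2,0}=e^{0,2}=\gamma$ by duality and \eqref{marginals}. The remaining vectors have type $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}, part 2)]
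Let $\alpha_j$ be the number of basis vectors with $p\le j$ and $p+q\ge2j+2$. A vector with $q>p$ is counted by exactly $\half{(q-p)}$ of these numbers, and the other vectors are not counted. By \eqref{formula-max} and duality,
$$
\defi(X^{[2]})=4\sum_{j=0}^{n-1}\alpha_j .
$$
By \eqref{marginals}, $\alpha_j-r_j$ is the number of vectors with $p>j$ and $p+q\le2j+1$. In particular $\alpha_j\ge\max(0,r_j)$. Moreover, $\alpha_{j-1}$ is at least the number of vectors with $p<j$ and $p+q=2j+1$. Hence
$$
\alpha_{j-1}+\alpha_j\ge r_j+\sum_{p\ne j}e^{p,2j+1-p}\ge r_j+\tfrac12\beta_{2j+1},
$$
by Corollary \ref{parity}. Induction on $j$ gives $\alpha_0+\dots+\alpha_j\ge\Lambda_j$, which proves the bound.

The recursion gives $\Lambda_{n-1}\ge\frac12\beta_1+\sum_{j<\half n}r_j$ for $n\ge2$, which is the comparison with \eqref{KR}. For surfaces, Lemma \ref{lowdim} and \eqref{formula-max} give $\defi(X^{[2]})=4\gamma\le4\Lambda_1$, so equality holds.

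Lastly, put $\delta_j=r_j+\frac12\beta_{2j+1}$. If $\Lambda_{n-1}=0$, then all $\delta_j\le0$. Poincar\'e duality gives $\delta_{n-1-j}=-\delta_j$, so all $\delta_j$ vanish. The equations $\delta_j=\delta_{j-1}$ are \eqref{balance}.
\end{proof}

\subsection{The bound in terms of Hodge numbers}

Theorem \ref{hodge} will follow from a sharper statement for maximal varieties.

\begin{prop}\label{eigen}
If $X$ is maximal, then
$$
\defi(X^{[2]})\ge2\sum_j\dim\bigl\{x\in H^{2j}(X;\QQ):c^*x=(-1)^{j+1}x\bigr\}.
$$
\end{prop}

\begin{proof}
Let $L=(H^\ev(X;\ZZ)/\Tors)\otimes\FF_2$. Let $\varpi$ be the idempotent of $L$ induced by $\frac12(1-(-1)^jc^*)$ in degree $2j$. The right-hand side of the inequality is $2\rank\varpi$.

Let $I\subset H^\ev(X)$ consist of the reductions of integral classes, and let $\lambda\colon I\to L$ be the natural surjection. The even-degree classes in $\im\Sq^1$ lie in $\Ker\lambda$. For even $m$, put
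$$
\Phi_m=\Sq^\ev\bigl(H^\ev(X)\cap H^{\le m}\bigr),\qquad L_m=\lambda(I\cap\Phi_m).
$$
We will show that, for even $m\ge2$,
\begin{equation}\label{claim}
\rank\bigl(1+c^*\mid H^{2m}(X^{[2]})\bigr)\ge\dim(\varpi L_m+L_{m-2})/L_{m-2}.
\end{equation}
Since $\varpi$ is idempotent, the right-hand side is at least $\dim(\varpi L\cap L_m)/(\varpi L\cap L_{m-2})$. We have $\varpi L\cap L_0=0$, and $L_m=L$ for large $m$. So summing \eqref{claim} over $m$ and applying Lemma \ref{gysin} proves the proposition.

\smallskip
\emph{Step 1: equivariant relations.} The constructions of Section \ref{complex-locus} are $G$-equivariant. Conjugation reverses the orientation of the tautological real plane bundle on $E$. Its equivariant Stiefel--Whitney classes are therefore $\omega$ and a lift of $\varepsilon$, again denoted by $\varepsilon$. Thus $\varepsilon=\zeta^2+\omega\zeta$ on $\widetilde E$.

We compute in the polynomial rings $H^*_G(X)[\varepsilon]\subset H^*_G(X)[\zeta]$, which map to $H^*_G(E)$ and $H^*_G(\widetilde E)$. As before, $h_*(x+\zeta y)=y$. Direct computation gives
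$$
\Sq^1\varepsilon=\omega\varepsilon,\qquad h_*\Sq^1=(\Sq^1+\omega)\,h_* .
$$
For $\tilde u\in H^*_G(X)$, the class $\St_\zeta(\tilde u)$ is the restriction to $\widetilde E$ of a class in $H^*_G(U)$, namely the external square of $\tilde u$. The class $\zeta$ also extends over $U$. The equivariant form of \eqref{loc} therefore gives
\begin{equation}\label{relation}
i_*h_*\bigl(\zeta^l\St_\zeta(\tilde u)\bigr)=0\qquad(l\ge0).
\end{equation}

\smallskip
\emph{Step 2: classes in the image of $1+c^*$.} Let $x\in I\cap\Phi_m$, and write $x=\Sq^\ev\sum_ru_r$ with $u_r\in H^r(X)$ and $r\le m$ even. The homogeneous components $x_{2j}$ of $x$ have $j\le m$, and $x_{2m}=u_m^2$. Choose equivariant lifts $\tilde u_r$ and set
$$
\varphi=\sum_r\zeta^{2m-2r-1}\St_\zeta(\tilde u_r)+\zeta^{-1}\tilde u_m^2 .
$$
The two terms with a negative power of $\zeta$ cancel, so $\varphi$ is a polynomial. By \eqref{sqst},
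$$
\Sq^1\varphi=\sum_r\zeta^{2m-2r}\St_\zeta(\tilde u_r)+\tilde u_m^2 .
$$
Since $h_*(\tilde u_m^2)=0$, relation \eqref{relation} shows that $i_*$ kills $(\Sq^1+\omega)h_*\varphi$.

Reducing modulo $\omega$, we see that $h_*\varphi=\sum_{j<m}\varepsilon^{m-1-j}\tilde x_{2j}$, where $\tilde x_{2j}$ is some lift of $x_{2j}$. Write $\Sq^1\tilde x_{2j}=\omega\tilde z_{2j}$, as in Lemma \ref{bockstein}. Since $m$ is even,
$$
(\Sq^1+\omega)h_*\varphi=\omega\tilde\eta,\qquad\tilde\eta=\sum_{j<m}\varepsilon^{m-1-j}(\tilde z_{2j}+j\,\tilde x_{2j}).
$$
So $i_*\tilde\eta$ is killed by $\omega$. By \eqref{transfer}, the class $\eta=\res\tilde\eta\in H[\varepsilon]^{2m-2}$ satisfies $i_*\eta\in\im(1+c^*)$.

After setting $\varepsilon=1$, Lemma \ref{bockstein} gives $\eta\in I$ and $\lambda(\eta)=\varpi\lambda(x-x_{2m})$. The class $x_{2m}$ has the lift $\tilde u_m^2$, which is killed by $\Sq^1$. Since $m$ is even, the same lemma gives $\varpi\lambda(x_{2m})=0$. Hence $\lambda(\eta)=\varpi\lambda(x)$.

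\smallskip
\emph{Step 3: counting.} Let $\mathcal N\subset I\cap H^{\le2m-2}\subset H[\varepsilon]^{2m-2}$ be the space of all $\eta$ with $i_*\eta\in\im(1+c^*)$. By Step 2, $\lambda(\mathcal N)\supset\varpi L_m$. By Proposition \ref{complex} and the identity $\Sq^\od=\Sq^1\Sq^\ev$, we have $J^{2m-2}\subset\Phi_{m-2}+\im\Sq^1$. So $\lambda$ maps $\mathcal N\cap J^{2m-2}$ into $L_{m-2}$. Therefore $i_*\mathcal N$ surjects onto $(\lambda(\mathcal N)+L_{m-2})/L_{m-2}$, and \eqref{claim} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
The sum in the theorem is at most $\beta_*-2$, so Proposition \ref{nonmax} covers the case where $X$ is not maximal. In the maximal case, note that $c^*$ exchanges $H^{p,q}$ and $H^{q,p}$. Each of its two eigenspaces on $H^{2j}(X;\CC)$ thus has dimension at least $\sum_{p<j}h^{p,2j-p}$, and Proposition \ref{eigen} applies.
\end{proof}

\section{Applications}\label{applications}

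\subsection{Abelian varieties}

\begin{proof}[Proof of Theorem \ref{abelian}]
By Comessatti's normal form \cite{comessatti}, the $\ZZ[G]$-module $H_1(X;\ZZ)$ is a sum of $m$ trivial modules, $m$ sign modules and $n-m$ copies of $\ZZ[G]$. So $X$ is equivariantly diffeomorphic to a product of $m$ maximal elliptic curves and $n-m$ elliptic curves with connected real locus. A curve of the second kind has $e^{0,0}=e^{1,1}=1$ and no other types. Lemmas \ref{e} and \ref{lowdim} give $\ee_X=2^{n-m}(2+z+z^{-1})^m$, whence
$$
\sum_{p,q}|p-q|\,e^{p,q}=2^{n-m}\sum_j|j|\binom{2m}{m+j}=2^{n-m}m\binom{2m}m .
$$
As a $G$-module, the cohomology of a factor is $\FF_2^4$ or $\FF_2^2\oplus\FF_2[G]$, according to its kind. So $H^*(X)$ is the sum of a free module and a trivial module of dimension $2^{n+m}=f$. Thus $1+c^*$ has rank $\frac a2$, and Lemma \ref{gysin} gives $t=\frac a2$. It remains to substitute these values, together with $\beta_*=4^n$, $\beta_\od=2^{2n-1}$ and $\tau=0$, into \eqref{formula}.
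\end{proof}

For maximal $X$ and $n=2,3,4$, the values are $4$, $28$ and $152$. The refined estimate in \cite[Section 5.1]{KR4} gives $4$, $28$ and $32$.

\subsection{Products}

\begin{proof}[Proof of Theorem \ref{products}]
The product $X\times Y$ is maximal exactly when both factors are. By Corollary \ref{criterion}, we may assume that this is so.

The Laurent polynomial $\ee_X$ is symmetric. Let $\deg\ee_X$ be its largest exponent. By \eqref{formula-max}, $X^{[2]}$ is maximal if and only if $\deg\ee_X\le1$. In that case, \eqref{marginals} shows that $\deg\ee_X=0$ if and only if $\beta_\od(X)=0$. The same holds for $Y$ and for $X\times Y$. The theorem follows from $\deg\ee_{X\times Y}=\deg\ee_X+\deg\ee_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}, part 2)]
Let $C_g$ denote a maximal curve of genus $g$. Let $S_1$ be $\PP^1\times C_5$ blown up at $16$ real points, and let $S_2$ be $C_1\times C_8$ blown up at $48$ real points. These surfaces are maximal, and their real loci have $6$ and $18$ components.

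The threefolds $X_1=C_5\times S_1$ and $X_2=C_1\times S_2$ both have Poincar\'e polynomial
$$
(1+2s+s^2)(1+8s+s^2)(1+10s+s^2).
$$
Both are maximal and have $36$ real components. So both real loci have Betti numbers $36,204,204,36$. However, Lemmas \ref{e} and \ref{lowdim} give
\begin{align*}
\ee_{X_1}&=(2+5[1])(20+10[1])=140+120[1]+50[2],\\
\ee_{X_2}&=(2+[1])(68+18[1]+8[2])=172+112[1]+34[2]+8[3].
\end{align*}
By \eqref{formula-max}, $\defi(X_1^{[2]})=200$ and $\defi(X_2^{[2]})=168$. Taking the product with $(\PP^1)^{n-3}$ multiplies both numbers by $2^{n-3}$.
\end{proof}

\subsection{An Artin--Mumford threefold}

Consider a general web of symmetric $4\times4$ matrices. Its determinant defines a quartic surface in $\PP^3$ with ten nodes, at the matrices of rank two. Let $X$ be the double cover of $\PP^3$ branched along this quartic, blown up at its ten nodes. Then $X$ is unirational, hence simply connected, and $H^3(X;\ZZ)=\ZZ/2$; see \cite{AM}, \cite{endrass} and \cite[Section 3.2]{AE}.

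The threefold $X$ is a double cover of the blowup of $\PP^3$ at ten points, branched along a K3 surface. So $\chi(X)=24$. It follows that the Betti numbers $\beta_k$ are
$$
1,\ 0,\ 12,\ 2,\ 12,\ 0,\ 1,
$$
and that $\Sq^1$ has rank one on each of $H^2(X)$ and $H^3(X)$.

By a theorem of Degtyarev and Itenberg \cite{DI} (see also \cite[Theorem 1.1]{ORSV}), there is a real web that contains a definite matrix and whose ten nodes are real and are not semidefinite. These conditions are open, so the web may be taken general. Write it as $x_0\,\mathrm{Id}-\mathsf A(u)$ with $u\in\RR^3$, and give $X$ the real structure defined by $y^2=\det(x_0\,\mathrm{Id}-\mathsf A(u))$.

\begin{lem}\label{AMreal}
The threefold $X$ is maximal, and $F=S^3\sqcup F'$ with $F'$ connected and $\beta_1(F')=12$. The hyperplane class and the classes of the ten real exceptional surfaces are linearly independent in $H^1(F')$.
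\end{lem}

\begin{proof}
For $u\in S^2$, let $\lambda_1\le\dots\le\lambda_4$ be the eigenvalues of $\mathsf A(u)$. By the choice of the web, $\lambda_1<\lambda_2$ and $\lambda_3<\lambda_4$ everywhere. The equality $\lambda_2=\lambda_3$ holds on a set $\Sigma$ of ten antipodal pairs.

The determinant is nonnegative on two disjoint regions of $\RR\PP^3$. One consists of the semidefinite matrices. It is a convex body with smooth boundary, and the part of $F$ above it is $S^3$. The other region is $\lambda_2\le x_0\le\lambda_3$. Let $F'$ be the part of $F$ above it.

On the second region, put $x'=x_0-\frac12(\lambda_2+\lambda_3)$ and $y'=y/\sqrt{(x_0-\lambda_1)(\lambda_4-x_0)}$. The equation becomes
$$
y'^2+x'^2=\tfrac14(\lambda_3-\lambda_2)^2 .
$$
Let $\phi=\arg(y'+\sqrt{-1}\,x')$. The complement of the exceptional surfaces in $F'$ is
$$
F^\circ=\bigl((S^2\setminus\Sigma)\times\RR/2\pi\ZZ\bigr)\big/\bigl((u,\phi)\sim(-u,-\phi)\bigr).
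$$
This is a circle bundle over $\RR\PP^2$ with ten punctures. It is connected, so $F'$ is connected and the classes of the exceptional surfaces are independent. These classes vanish on $F^\circ$. The hyperplane class is nonzero on the section $\phi=0$ and zero on the fibers.

We need one more class. Let $\eta_1\in H^1(F^\circ)$ be the class of the double covering obtained by taking $\phi$ modulo $4\pi$. Since ten is even, the punctured $\RR\PP^2$ carries a class that is nonzero around every puncture. Let $\eta_2$ be its pullback to $F^\circ$.

Near a node, the Morse lemma reduces the equation to $y'^2+x'^2=u_1^2+u_2^2$. Put $\psi=\arg(u_1+\sqrt{-1}\,u_2)$. Locally, $\eta_1+\eta_2$ is the pullback of the generator of $H^1(S^1)$ by $\phi-\psi$. This function is constant along the punctured lines through the node, so it extends over the blowup. Hence $\eta_1+\eta_2$ extends to $F'$, and it is nonzero on the fibers.

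Thus $\beta_1(F')\ge12$ and $\beta_*(F)\ge2+26=\beta_*$. The Smith--Thom inequality forces equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}, part 1)]
The right-hand side of \eqref{KR} is $4(R_0-B_1)=4$. To compute the deficiency, we check \eqref{sharp}. Since $X$ is maximal and $W_0=W_1$ is spanned by $1$, we only have to show that $W_2\subset V_1$.

The space $W_2$ has dimension $13$. By the theorem of Kahn and Krasnov, it contains the $12$-dimensional space $W'$ spanned by $1$ and the eleven classes of Lemma \ref{AMreal}. Since $\Sq^1\ne0$ on $H^2(X)$, Lemma \ref{bockstein} provides an element $v=v_0+v_1+v_2+v_3\in W_2$ with $\Pi v\in W_3\setminus W_2$. As $W'$ is $\Pi$-invariant, $W_2$ is spanned by $W'$ and $v$.

On the component $S^3$, the operator $\Sq$ is the identity, and $\Sq v\in K_2\subset V_2$. So $v_3$ vanishes there. By Lemma \ref{e}, $v$ is orthogonal to $W_3$, which contains $1$. Hence $v_3$ vanishes on $F'$ as well. Now $v_1=\Pi v$ lies in $W_3\setminus W_2$, so it completes the eleven classes to a basis of $H^1(F)$. Therefore $H^1(F)\subset W_3$, and orthogonality gives $v_2=0$. This proves that $W_2\subset V_1$.

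So equality holds in \eqref{bound}:
$$
\defi(X^{[2]})=2\bigl((2-1)+(2-1)+(14-13)\bigr)-2-2\tau=4-2\tau .
$$
By \eqref{tau} we have $\tau\ge2$, and the deficiency is nonnegative. Thus $\tau=2$ and $X^{[2]}$ is maximal.
\end{proof}

\end{document}
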